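\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\E}{\mathrm E}
\newcommand{\EX}{\mathrm{EX}}
\newcommand{\CGBG}{\mathsf{CGBG}^2_\Gamma}
\newcommand{\sLCH}{\boldsymbol\sigma\mathsf{LCH}^2_\Gamma}
\DeclareMathOperator{\Pen}{Pen}
\DeclareMathOperator{\supp}{supp}

\title{Equivariant Coarsification via Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

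\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wulff's theorem that the Rips complex turns every
equivariant (co-)homology theory for $\sigma$-locally compact spaces into an
equivariant coarse (co-)homology theory satisfying the strong homotopy axiom.
One canonical retraction of convex sets of probability measures yields both
excision and independence of the discretization. No stabilizers have to be
considered, and the proof also covers non-proper actions with invariant
discretizations. As an independent supplement, we show that the strong
homotopy axiom follows from the three basic axioms.
\end{abstract}

\section{Introduction}

Coarse homology theories have long been constructed from topological ones by
taking direct limits over nerves or Rips complexes of increasing scale, see
Higson and Roe \cite{HR95}, Mitchener \cite{Mit} and Bunke and Engel
\cite[Section~7]{BE}. Emerson and Meyer \cite{EM} instead regard the whole
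sequence of Rips complexes as one $\sigma$-locally compact space, which works
equally well for cohomology. This approach was developed by Engel and Wulff
\cite[Section~4]{EW}. Its general equivariant form is the coarsification
theorem \cite[Theorem~5.15]{W}, the central general result of Wulff's paper
on the subject. That theorem assumes neither strong excision nor any
compatibility of the topological theory with limits, so all homotopies have
to be constructed at all scales at once.

The purpose of this note is to give a simpler proof of it
(Theorem~\ref{thm:main}). The proof in \cite{W} begins by enlarging a
discretization $X'\subset X$ until it has enough stabilizers to admit an
equivariant retraction $X\to X'$. These retractions are adapted to pairs and
used to define induced maps. Homotopy invariance is then needed to show that
the induced maps are well defined and compose correctly. Finally, excision is
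proved with three deformation retractions of two different kinds, the last of
which is built from orbit representatives and sums over stabilizers.

Two observations remove most of this work. The first is that a coarse map
sends locally finite sets to locally finite sets. If the discretization of
the target is allowed to grow, the map therefore never has to be modified.
The retractions $X\to X'$ become unnecessary, and functoriality holds
strictly. The second is that a nearest point never has to be chosen, because
the uniform probability measure on \emph{all} nearest points lies in the Rips
complex and is automatically equivariant. This gives one formula
(Lemma~\ref{lem:retract}) for every deformation retraction that we need. It
also applies to all invariant discretizations, whether or not they are
equivariant retracts.

Several ingredients are borrowed. From \cite{W} we keep the construction of
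invariant discretizations, the subdivision of the homotopy intervals, and the
cover of the Rips complex used for excision. Our retraction is a choice-free
form of the last of Wulff's three. Probability measures serve as a model for
the Rips complex in \cite{BE}, and limits over invariant locally finite
subsets occur in \cite[Remark~5.16]{BEKW}. No result of these papers is
assumed in the proof of Theorem~\ref{thm:main}.

Sections~\ref{sec:spaces} and~\ref{sec:theories} contain the definitions,
including a necessary clarification of the classical notion of coarse
homotopy (Remark~\ref{rem:def}). The theorem is proved in
Section~\ref{sec:main}. Section~\ref{sec:strong} is not needed for that
proof. It shows that the strong homotopy axiom is automatic, which also
replaces the analytic proof of this axiom for Roe algebras in \cite{W}.

\section{Coarse spaces}\label{sec:spaces}

Throughout, $\Gamma$ is a discrete group acting from the right, and
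$I=[0,1]$. A map of coarse spaces is \emph{controlled} if it sends entourages
to entourages, \emph{bornological} if it sends bounded sets to bounded sets,
and \emph{proper} if the preimage of each bounded set is a finite union of
bounded sets. It is \emph{coarse} if it is controlled and proper. A set is
\emph{locally finite} if its bounded subsets are finite.

If $f$ is proper and $S$ is locally finite, then $S\cap f^{-1}(K)$ is finite
for every bounded $K$. In other words,
\begin{equation}\label{eq:lf}
f(S)\text{ is locally finite and }f|_S\text{ has finite fibres.}
\end{equation}

\subsection{Group actions and discretizations}

A coarse $\Gamma$-space $X$ is \emph{countably generated and isocoarse} if it
has a cofinal sequence of invariant entourages $E_n$. We may take them
symmetric, with $E_0$ the diagonal and $E_n\circ E_n\subset E_{n+1}$. As in
\cite[Theorem~2.55]{Roe},
\[
d(x,y):=\inf\{n\mid (x,y)\in E_n\}\in\N\cup\{\infty\}
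\]
is then an invariant metric inducing the coarse structure. We always fix such
a metric and write $\Pen_R(S):=\{x\mid d(x,S)\le R\}$. A subset $S\subset A$
is \emph{$R$-dense} in $A$ if $A\subset\Pen_R(S)$, and \emph{coarsely dense}
if this holds for some $R\in\N$.

\begin{defn}
The objects of $\CGBG$ are the pairs $(X,A)$ in which $A\subset X$ is
invariant and $X$ is a countably generated isocoarse $\Gamma$-space such that
\begin{itemize}
\item the action is \emph{proper}: $\{\gamma\mid K\gamma\cap K\neq\varnothing\}$
is finite for every bounded $K$,
\item $X$ has \emph{bornologically bounded geometry}: it has a locally finite
coarsely dense subset.
\end{itemize}
The morphisms are the equivariant coarse maps of pairs.

By a \emph{discretization} of a space we mean an invariant, locally finite,
coarsely dense subset. A discretization of $(X,A)$ is a pair $(S,S')$ of
discretizations of $X$ and $A$ with $S'\subset S$.
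\end{defn}

\begin{lem}[{cf.\ \cite[Lemma~2.24]{W}}]\label{lem:exist}
Every object $(X,A)$ of $\CGBG$ has a discretization.
\end{lem}

\begin{proof}
Let $D$ be locally finite and $R$-dense in $X$. Let $S'$ be the union of a
maximal family of orbits in $A$ with mutual distances greater than $2R$. By
maximality it is $2R$-dense in $A$. A bounded set is covered by finitely many
$R$-balls centred in $D$. Each ball meets at most one orbit of the family,
and by properness it meets it in a finite set. So $S'$ is a discretization of
$A$. Do the same for $X$ and add $S'$ to the result.
\end{proof}

Taking unions shows that the discretizations of $(X,A)$ are directed by
inclusion, and that every pair of invariant locally finite subsets of $X$ and
$A$ is contained in one of them.

\subsection{Coarse homotopies}

Let $f,g\colon(X,A)\to(Y,B)$ be equivariant coarse maps.

\begin{defn}[{\cite[Definitions~2.16 and~2.22]{W}}]\label{def:gen}
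Let $\cU=\{U_x\}_{x\in X}$ be a family of neighborhoods of the diagonal in
$I\times I$ with $U_{x\gamma}=U_x$. Give $X\times I$ the coarse structure
generated by
\[
E_\cU:=\{((x,s),(x,t))\mid (s,t)\in U_x\},\qquad
E_n^I:=\{((x,t),(y,t))\mid d(x,y)\le n\}\quad(n\in\N).
\]
A \emph{generalized coarse homotopy} from $f$ to $g$ is an equivariant coarse
map $H\colon(X\times I,A\times I)\to(Y,B)$, for some such $\cU$, with
$H(-,0)=f$ and $H(-,1)=g$.
\end{defn}

By compactness of $I$ there is a least integer $N_x\ge1$ such that
\begin{equation}\label{eq:N}
|s-t|\le 1/N_x\implies (s,t)\in U_x,
\end{equation}
and $N_{x\gamma}=N_x$. The projection $X\times I\to X$ is controlled, and
\eqref{eq:N} shows that $K\times I$ is bounded whenever $K$ is.

\begin{defn}\label{def:class}
A \emph{coarse homotopy} from $f$ to $g$ is an equivariant controlled map
$H\colon(X\times\Z,A\times\Z)\to(Y,B)$ for which there are bornological
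functions $\rho^\pm\colon X\to\Z$ such that $H(x,n)=f(x)$ for
$n\le\rho^-(x)$, $H(x,n)=g(x)$ for $n\ge\rho^+(x)$, and $H$ is proper on
$X_{\rho^-}^{\rho^+}:=\{(x,n)\mid\rho^-(x)\le n\le\rho^+(x)\}$.
\end{defn}

Close maps are coarsely homotopic with $\rho^-=0$ and $\rho^+=1$.

\begin{lem}[{cf.\ \cite[Lemma~2.17]{W}}]\label{lem:class}
Coarsely homotopic maps are generalized coarsely homotopic.
\end{lem}

\begin{proof}
Identify $I$ with $[-\infty,\infty]$ and extend
$(x,t)\mapsto H(x,\lfloor t\rfloor)$ by $f$ and $g$ at the ends. Let
$m_x\in\N$ be least such that $H(x,n)$ is constant for $n\ge m_x$ and for
$n\le-m_x$. The extension is controlled for the invariant family
\[
U_x:=[-\infty,-m_x)^2\cup\{(s,t)\in\R^2\mid |s-t|<1\}\cup(m_x,\infty]^2.
\]
It is proper because $f$, $g$ and the restriction of $H$ to
$X_{\rho^-}^{\rho^+}$ are.
\end{proof}

\begin{rem}\label{rem:def}
In \cite[Definition~2.15]{W}, controlledness of $H$ is stated only on
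$X_{\rho^-}^{\rho^+}$. This makes no difference if $\rho^-\le\rho^+$ are
controlled. In general, controlledness on all of $X\times\Z$ is used tacitly
in \cite[Lemma~2.17]{W}, and it cannot be omitted.

To see this, enumerate $\Z^2=\{x_1,x_2,\dots\}$. Move $x_k$ to its mirror
image in the first axis by unit steps along the square
$\|y\|_\infty=\|x_k\|_\infty$, during a time interval
$[\rho^-(x_k),\rho^+(x_k)]$, where $\rho^-(x_{k+1})=\rho^+(x_k)+k$. Only
finitely many pairs of points of $X_{\rho^-}^{\rho^+}$ lying over different
$x_k$ are within any given distance, so the resulting map is coarse on this
set. But the reflection acts by $-1$ on the group
$\mathrm{HX}_2(\Z^2)\cong\Z$ of coarsified locally finite homology.
Generalized coarse homotopies are not affected by this issue.
\end{rem}

\section{Coarse and topological (co-)homology theories}\label{sec:theories}

\begin{defn}[{\cite[Section~3]{W}}]
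Let $X=A\cup B$ with $A,B$ invariant. The inclusion
$(B,A\cap B)\subset(X,A)$ is an \emph{excision} if for every $n\in\N$ there
is $m\in\N$ with
\begin{equation}\label{eq:exc}
\Pen_n(A)\cap B\subset\Pen_m(A\cap B).
\end{equation}
A \emph{$\Gamma$-equivariant coarse (co-)homology theory} is a covariant
(contravariant) functor from pairs to $\Z$-graded abelian groups which has
natural long exact sequences of pairs, agrees on coarsely homotopic maps and
sends excisions to isomorphisms. It satisfies the \emph{strong homotopy
axiom} if it also agrees on generalized coarsely homotopic maps.
\end{defn}

\begin{defn}[{\cite[Sections~5.1 and~5.2]{W}}]
A \emph{$\sigma$-locally compact $\Gamma$-space} $\cZ=\bigcup_nZ_n$ is a
sequence of locally compact Hausdorff $\Gamma$-spaces, each a closed subspace
of the next. The union carries the final topology, and a closed invariant
subspace $\cK$ is filtered by $K_n:=\cK\cap Z_n$. A \emph{morphism}
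$\cZ\to\cZ'$ is an equivariant map which sends each $Z_n$ properly and
continuously into some $Z'_m$. The pairs $(\cZ,\cK)$ form the category
$\sLCH$, in which homotopies are morphisms defined on
$(\cZ\times I,\cK\times I)$.

A \emph{(co-)homology theory} on $\sLCH$ is required to satisfy the
Eilenberg--Steenrod axioms of homotopy, exactness and excision. The last one
says that $(\cZ\setminus\cV,\cK\setminus\cV)\subset(\cZ,\cK)$ induces
isomorphisms if $\cV$ is open and invariant and its closure lies in the
interior of $\cK$.
\end{defn}

\section{Coarsification}\label{sec:main}

\subsection{The Rips complex and its convex subspaces}

For a locally finite space $T$, let $P_n(T)$ be the set of probability
measures on $T$ whose support has diameter at most $n$. This is a locally
finite simplicial complex. Hence its topology is that of pointwise
convergence, and the coordinates $\mu\mapsto\mu(x)$ belong to $C_c(P_n(T))$.
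The \emph{Rips complex} is the $\sigma$-locally compact $\Gamma$-space
$\cP(T):=\bigcup_nP_n(T)$. Another cofinal sequence of invariant entourages
gives a mutually cofinal filtration, and thus the same object up to the
identity map.

\begin{lem}\label{lem:crit}
An equivariant map $F\colon\cZ\to\cP(T)$ is a morphism if, for every $n$,
\begin{enumerate}
\item[(a)] the diameter of $\supp F(z)$ is bounded for $z\in Z_n$,
\item[(b)] every coordinate $z\mapsto F(z)(y)$ belongs to $C_c(Z_n)$.
\end{enumerate}
\end{lem}

\begin{proof}
By (a), $F$ maps $Z_n$ into some $P_m(T)$, and by (b) it does so
continuously. A compact subset of $P_m(T)$ is covered by finitely many of the
open sets $\{\mu\mid\mu(y)>0\}$, so its preimage is compact by (b).
\end{proof}

In all our applications, (b) holds because each coordinate of $F$ is a finite
sum of coordinates $\mu(x)$ multiplied by continuous functions of $t\in I$.

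We call $\cK\subset\cP(T)$ \emph{convex} if it contains the segment between
any two of its measures that are supported in the same coarse component.

\begin{lem}\label{lem:retract}
Let $S\subset T$ be invariant and let $\cK$ be closed, invariant and convex
with $\cP(S)\subset\cK\subset\cP(T)$. If $\mu\mapsto d(\supp\mu,S)$ is
bounded on every $K_n$, then $\cP(S)$ is a deformation retract of $\cK$ in
$\sLCH$.
\end{lem}

\begin{proof}
For $x\in T$ let $\nu_x$ be the uniform probability measure on the finite set
of points of $S$ nearest to $x$. If $d(x,S)=\infty$, put $\nu_x:=0$; no
measure in $\cK$ charges such a point. For $(\mu,t)\in\cK\times I$ define
\[
F(\mu,t):=(1-t)\mu+t\sum_{x\in T}\mu(x)\,\nu_x .
\]
This map is equivariant and fixes $\cP(S)$. It starts at the identity, ends
in $\cP(S)$, and stays in $\cK$ by convexity.

Given $n$, the hypothesis provides an $R$ such that all $\mu\in K_n$ are
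supported in $\Pen_R(S)$. For these $\mu$, the support of $F(\mu,t)$ has
diameter at most $n+2R$, and only the finitely many $x$ with $d(x,y)\le R$
contribute to $F(\mu,t)(y)$. So $F$ is a morphism by Lemma~\ref{lem:crit}.
\end{proof}

\subsection{The coarsified theories}

\begin{defn}
The \emph{coarsification} of a homology theory $\E^\Gamma_*$ or a cohomology
theory $\E_\Gamma^*$ on $\sLCH$ is given by
\[
\EX^\Gamma_*(X,A):=\E^\Gamma_*(\cP(S),\cP(S'))\qquad\text{or}\qquad
\EX_\Gamma^*(X,A):=\E_\Gamma^*(\cP(S),\cP(S')),
\]
where $(S,S')$ is any discretization of $(X,A)$.
\end{defn}

\begin{thm}[{\cite[Theorem~5.15]{W}}]\label{thm:main}
Different discretizations give canonically isomorphic groups. These groups
form a $\Gamma$-equivariant coarse (co-)homology theory on $\CGBG$ for which
the strong homotopy axiom holds.
\end{thm}

\begin{proof}
We treat homology. For cohomology, reverse the induced maps and replace the
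direct limit by the inverse limit.

\smallskip\noindent\emph{Independence.}
Let $(S,S')\subset(T,T')$ be discretizations of $(X,A)$. By coarse density,
Lemma~\ref{lem:retract} applies to $\cP(S)\subset\cP(T)$ and to
$\cP(S')\subset\cP(T')$. By the five lemma, the inclusion of pairs induces an
isomorphism. The groups $\E^\Gamma_*(\cP(S),\cP(S'))$ thus form a directed
system of isomorphisms, and each is canonically identified with the direct
limit.

\smallskip\noindent\emph{Functoriality and exactness.}
Let $f\colon(X,A)\to(Y,B)$ be a morphism and $(S,S')$ a discretization of
$(X,A)$. By \eqref{eq:lf}, some discretization $(T,T')$ of $(Y,B)$ contains
$(f(S),f(S'))$. The push-forward of measures
\[
f_*\colon(\cP(S),\cP(S'))\to(\cP(T),\cP(T'))
\]
is a morphism by Lemma~\ref{lem:crit}, since $f|_S$ is controlled and has
finite fibres. Push-forward commutes with inclusions and compositions, so it
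makes the direct limit a functor. The long exact sequences of the pairs
$(\cP(S),\cP(S'))$ are natural for these maps, which gives the exactness
axiom.

\smallskip\noindent\emph{Strong homotopy.}
Let $H$ be a generalized coarse homotopy from $f$ to $g$. With $N_x$ as in
\eqref{eq:N}, the set
\[
G:=\{(x,j/N_x)\mid x\in S,\ j=0,\dots,N_x\}\subset X\times I
\]
is invariant. It is locally finite, because its projection to $S$ is
controlled and has finite fibres. By \eqref{eq:lf} we can choose $(T,T')$ to
contain $(H(G),H(G\cap(S'\times I)))$. For $(\mu,t)\in\cP(S)\times I$ define
\[
F(\mu,t):=\sum_{(x,s)\in G}\mu(x)\,\max\{0,1-N_x|t-s|\}\,\delta_{H(x,s)},
\]
where $\delta_y$ is the point mass at $y$. For fixed $x$ the maxima add up to
$1$, so this is a probability measure. If $\mu\in P_n(S)$, any two indices
with non-zero summands are related by the entourage
$E_\cU\circ E^I_n\circ E_\cU$. As $H$ is controlled, condition (a) of
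Lemma~\ref{lem:crit} holds. Condition (b) holds because $H|_G$ has finite
fibres. Moreover, $F$ is equivariant and maps $\cP(S')\times I$ into
$\cP(T')$. Hence it is a homotopy of pairs from $f_*$ to $g_*$. By
Lemma~\ref{lem:class}, this also proves the ordinary homotopy axiom.

\smallskip\noindent\emph{Excision.}
Let $X=A\cup B$ satisfy \eqref{eq:exc}. Let $T$ be the union of
discretizations of $A$, $B$ and $A\cap B$, and consider the closed invariant
convex sets
\[
\cA:=\{\mu\in\cP(T)\mid\mu(A)\ge\tfrac13\},\qquad
\cB:=\{\mu\in\cP(T)\mid\mu(B)\ge\tfrac13\}.
\]
We have to show that the top arrow in the following square of inclusions
induces an isomorphism:
\[
\xymatrix{
(\cP(T\cap B),\cP(T\cap A\cap B))\ar[r]\ar[d]&(\cP(T),\cP(T\cap A))\ar[d]\\
(\cB,\cA\cap\cB)\ar[r]&(\cP(T),\cA).
}
\]
The bottom arrow is a topological excision, because the closure of
$\{\mu(B)<\frac13\}$ lies in the open subset $\{\mu(A)>\frac13\}$ of $\cA$.

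The support of a measure in $\cA$ meets $A$, and that of a measure in $\cB$
meets $B$. The support of a measure in $\cA\cap\cB\cap P_n(T)$ therefore
meets $\Pen_n(A)\cap B\subset\Pen_m(A\cap B)$. Since $T$ meets each of $A$,
$B$ and $A\cap B$ in a coarsely dense subset, Lemma~\ref{lem:retract} applies
to all three inclusions
\[
\cP(T\cap A)\subset\cA,\qquad\cP(T\cap B)\subset\cB,\qquad
\cP(T\cap A\cap B)\subset\cA\cap\cB.
\]
By the five lemma both vertical arrows induce isomorphisms, and hence so does
the top arrow.
\end{proof}

\begin{rem}
Our induced maps are those of \cite{W}. There, $f|_S$ is first composed with
a retraction of $Y$ onto a discretization. The composite is close to $f|_S$,
so it induces the same map. The case $f=\mathrm{id}$ shows that the canonical
isomorphisms agree, too.
\end{rem}

\begin{rem}
Properness of the action was used only in Lemma~\ref{lem:exist}. The theorem
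therefore holds, with the same proof, for all pairs of countably generated
isocoarse $\Gamma$-spaces that have a discretization. This includes, for
example, actions on locally finite graphs with infinite vertex stabilizers.
\end{rem}

\section{Homotopy invariance implies strong homotopy invariance}
\label{sec:strong}

In \cite{W} the strong homotopy axiom is verified separately for several
theories that are not defined as coarsifications. We show that it can be
deduced from the other axioms. The idea is to cut the space into annuli so
wide that, on alternate ones, a generalized homotopy can be run as a
classical one. Cutting into annuli is a familiar device in work on the coarse
Baum--Connes conjecture, see \cite[Chapter~12]{WY}.

\begin{thm}\label{thm:strong}
Consider either $\CGBG$ or its full subcategory of proper metric spaces with
proper isometric actions and closed invariant subspaces. Every
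$\Gamma$-equivariant coarse (co-)homology theory on this category satisfies
the strong homotopy axiom.
\end{thm}

\begin{proof}
Let $H$ be a generalized coarse homotopy defined on $(X\times I,A\times I)$.

\smallskip\noindent\emph{Reduction to locally finite spaces.}
Here we do need the construction of \cite[Lemma~2.26]{W}. Take an $R$-dense
discretization of $X$ and an $R$-ball around one point of each of its orbits.
By properness, only finitely many stabilizers occur in each ball. For each of
them, add the orbit of one point of the ball with that stabilizer. By
properness again, the result is a discretization. Every point of $X$ is
within $2R$ of a point of it with the same stabilizer, so its inclusion has
an equivariant inverse up to closeness. Doing the same for $A$ and taking the
union, we obtain a discretization of $(X,A)$ whose inclusion induces
isomorphisms by the five lemma. We may thus assume that $X$ is locally
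finite, with a metric taking values in $\N\cup\{\infty\}$.

\smallskip\noindent\emph{Annuli.}
Call the union of a $\Gamma$-orbit of coarse components a \emph{part} of $X$.
In each part choose an orbit $O$, inside $A$ if the part meets $A$, and put
$|x|:=d(x,O)$. Within the part, each set $\{|x|\le r\}$ consists of finitely
many orbits. With $N_x$ as in \eqref{eq:N}, we can therefore define
\[
r_1:=0,\qquad M_k:=r_k+\max\{N_x\mid |x|\le r_k\},\qquad r_{k+1}:=r_k+M_k,
\]
separately for each part. Let $k(x)$ be the least $k\ge1$ with $|x|\le r_k$,
and put $M(x):=M_{k(x)}\ge N_x$. Then
\begin{equation}\label{eq:gap}
k(y)\ge k(x)+2\implies d(x,y)>M(x)\ge|x|.
\end{equation}

\smallskip\noindent\emph{The cylinder.}
Give $X\times I$ the largest metric with
\[
d((x,t),(y,t))\le d(x,y),\qquad d((x,s),(x,t))\le M(x)|s-t|.
\]
It is the infimum of the lengths of chains of horizontal and vertical steps.
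Non-trivial horizontal steps have length at least $1$, so the space is
topologically a disjoint union of intervals. The metric is proper and
invariant, and the projection $p$ to $X$ is coarse and $1$-Lipschitz. After
consecutive vertical steps are merged, a chain of length at most $R\in\N$ has
at most $2R+1$ steps, each lying in $E_R^I$ or in the $R$-fold composite of
$E_\cU$. So $H$ is still coarse.

Both end inclusions are coarse sections of $p$. By the five lemma it
therefore suffices to show that $p\colon D\times I\to D$ induces isomorphisms
for $D=X$ and $D=A$, where subspaces carry the restricted metric.

\smallskip\noindent\emph{Cutting.}
Cover $D$ by
\[
V:=\{x\in D\mid k(x)\not\equiv0\bmod4\},\qquad
W:=\{x\in D\mid k(x)\not\equiv2\bmod4\}.
\]
The intersection $V\cap W$ contains the orbit $O$ of every part that meets
$D$. Let $x\in V$ and $y\in W$ with $d(x,y)\le R$. Either one of them lies in
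$V\cap W$, or $|k(x)-k(y)|\ge2$ and one of them is within $R$ of $O$ by
\eqref{eq:gap}. In both cases $d(y,V\cap W)\le2R$. Hence
$(W,V\cap W)\subset(D,V)$ is an excision, and so is its product with $I$. By
exactness and the five lemma, it remains to treat $p\colon Q\times I\to Q$
for $Q=V$, $W$ and $V\cap W$.

\smallskip\noindent\emph{Contracting.}
The values of $k$ allowed in the definition of $Q$ fall into maximal blocks
of consecutive integers, each of length at most three. For $x\in Q$ put
$L(x):=M_l\ge M(x)$, where $l$ is the last index of the block containing
$k(x)$. The maps $\phi_u(x,t):=(x,\min\{t,u\})$, $u\ge0$, are $1$-Lipschitz
on $X\times I$. For $z=(x,t)\in Q\times I$ and $n\in\Z$ define
\[
\Phi(z,n):=\phi_u(z),\qquad u=u(x,n):=\max\{n,0\}/L(x).
\]
This equivariant map equals $(x,0)$ for $n\le0$ and $z$ for $n\ge L(x)$. It
is proper on the region in between, since it preserves $x$.

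To see that $\Phi$ is controlled, let $z'=(y,t')\in Q\times I$ with
$d(z,z')\le R$, let $|n-n'|\le R$, and put $u':=u(y,n')$. By symmetry assume
$k(x)\le k(y)$. Then
\[
d(\phi_u z,\phi_{u'}z')\le d(\phi_uz,\phi_{u'}z)+R
\le M(x)\min\{1,|u-u'|\}+R\le2R.
\]
Indeed, if $k(x)$ and $k(y)$ lie in the same block, then
$|u-u'|\le R/L(x)$. Otherwise $M(x)<R$ by \eqref{eq:gap}. Thus $\Phi$ is a
coarse homotopy with $\rho^-=0$ and $\rho^+=L\circ p$, and $p$ is a coarse
homotopy equivalence over $Q$.
\end{proof}

\begin{rem}
Suppose that $X$ has only countably many coarse components. After the
reduction to a locally finite space, we can enlarge the $N_x$ invariantly so
that each set $\{x\mid N_x\le R\}$ consists of finitely many orbits. By
\eqref{eq:gap}, only finitely many orbits of pairs $x,y\in Q$ with
$d(x,y)\le R$ then have $L(x)\ne L(y)$. So $L$ is controlled, and the proof
uses only coarse homotopies with controlled $\rho^\pm$.

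For the $\mathrm K$-theory of Roe algebras, invariance under such homotopies
is the classical consequence of Mayer--Vietoris sequences and an Eilenberg
swindle, see \cite[Theorem~11.2]{HPR} and \cite[Section~3.1]{W}. The
countability assumption is implicit in the separable modules used in
\cite{W}. This recovers \cite[Lemma~4.21]{W} without the asymptotic morphisms
and families of Fredholm operators adapted there from \cite{HR94}.
\end{rem}

\end{document}
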